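# Singularities of Mustafin Degenerations of Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite set of lattices over a discrete valuation ring defines a flat model of a Grassmannian, called its Mustafin degeneration. For projective spaces, and for several families of convex lattice configurations, this model is known to be Cohen–Macaulay with reduced special fiber. We determine which singularities occur in general. Up to smooth morphisms, a germ occurs if and only if, étale locally, it is flat and its generic fiber is smooth with stably trivial cotangent bundle. Every such germ already occurs for a Grassmannian of two-dimensional subspaces and a convex configuration.

## 1. Introduction

### Main Result

Let $R$ be a discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $k$, of arbitrary characteristics. Let $V$ be a finite-dimensional $K$-vector space. For a lattice $L\subset V$, write $\mathrm{Gr}_d(L)$ for the Grassmannian of rank $d$ subbundles and $\mathrm{Gr}^d(L)$ for that of rank $d$ quotients.

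Given a nonempty finite set $\Gamma$ of homothety classes of lattices, the *Mustafin degeneration* $\mathcal M_d(\Gamma)$ is the reduced closure of the diagonal
$$\mathrm{Gr}_d(V)\hookrightarrow \prod_{[L]\in\Gamma}\mathrm{Gr}_d(L).$$
Define $\mathcal M^d(\Gamma)$ in the same way. The set $\Gamma$ is *convex* if $[L\cap L']\in\Gamma$ whenever $[L],[L']\in\Gamma$.

A *germ* $(Y,y)$ is an $R$-scheme of finite type with a point of its special fiber. It *occurs* on an $R$-scheme $\mathcal M$ if there are a germ $(W,w)$ and smooth $R$-morphisms $W\to Y$ and $W\to\mathcal M$, the first sending $w$ to $y$.

Call an affine $R$-scheme $Y$ of finite type *stably parallel* if it is flat over $R$, its generic fiber $Y_K$ is smooth, and $\Omega_{Y_K/K}$ is stably free.

**Theorem 1.1.** *Fix $d\geq 2$. The following conditions on a germ $(Y,y)$ are equivalent.*

* *(a) It occurs on some Mustafin degeneration of some Grassmannian.*
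* *(b) It occurs on $\mathcal M_d(\Gamma)$ for some $V$ and some convex $\Gamma$.*
* *(c) It occurs on $\mathcal M^d(\Gamma)$ for some $V$ and some convex $\Gamma$ that spans a tree in the Bruhat–Tits building.*
* *(d) The point $y$ has a stably parallel étale neighborhood.*

The dimension of $V$ depends on the germ. Étale neighborhoods are allowed to extend the residue field.

### Background and Motivation

Mustafin [Mus] introduced these models for projective space. Cartwright, Häbich, Sturmfels and Werner [CHSW, Theorem 2.3] proved that in this case they are normal and Cohen–Macaulay with reduced special fiber, for every $\Gamma$. So the hypothesis $d\ge2$ is necessary. Häbich extended the construction to flag varieties. He noted that the proof of reducedness does not readily carry over, and obtained generic reducedness when the diagonal is multiplicity-free [Häb, Remark 2.3].

For Grassmannians, positive results are known for special convex configurations. When $\Gamma$ is a simplex, one obtains the local models of Shimura varieties studied by Görtz [Gör], whose special fibers are reduced. Helm and Osserman [HO] proved that the linked Grassmannians of chains, which arise in the theory of limit linear series, are flat and Cohen–Macaulay.

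The closest results to ours are those of He and Zhang. They proved that the Mustafin degeneration is Cohen–Macaulay with reduced special fiber when $\Gamma$ is locally linearly independent [HZ1], and more generally when it is locally weakly independent [HZ2, Theorem 1.1].

This leaves the question of what remains true for an arbitrary convex configuration. Theorem 1.1 answers it for all local properties that ascend and descend along smooth morphisms. For example, the model can fail to be normal, its special fiber can have embedded components, and it can be normal at a point without being Cohen–Macaulay there. The trees that we use violate local linear independence at only one vertex.

The theorem is an instance of Murphy's law in the sense of Vakil [Vak], with one obstruction. That obstruction has force: a special fiber that is normal and Cohen–Macaulay at a point must be Gorenstein there.

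Our proof adapts two classical ideas. Encoding equations by incidences goes back to von Staudt, and underlies the universality theorems of Mnëv [Mn] and Lafforgue [Laf]. Section 3 gives an integral form of the tubular neighborhoods of non-archimedean geometry. It uses dilatations as in [BLR, §3.2] and Elkik's device [Elk] of making the conormal module free.

### Structure of the Paper

Section 2 describes affine charts of Mustafin degenerations and introduces two convex configurations. Section 3 replaces a stably parallel scheme by a dilatation of affine space. Section 4 realizes every such dilatation, up to smooth morphisms, as a chart. Section 5 proves Theorem 1.1 and draws its consequences.

## 2. Descriptions of Mustafin degenerations

### 2.1. Affine charts

The scheme $\mathcal M^d(\Gamma)$ is integral and flat over $R$. An element $\omega\in\bigwedge^dL$ gives a section of the determinant of the universal quotient on $\mathrm{Gr}^d(L)$. Ratios of such sections are rational functions on $\mathrm{Gr}^d(V)$.

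**Lemma 2.1.** *For each class in $\Gamma$, choose a lattice $L$ and a nonzero $\omega_L\in\bigwedge^dL$. The locus in $\mathcal M^d(\Gamma)$ where no $\omega_L$ vanishes is an affine open subscheme. Its coordinate ring is the $R$-subalgebra of the function field generated by all $\omega/\omega_L$ with $\omega\in\bigwedge^dL$.*

*Proof.* By the Plücker embedding, the locus $\omega_L\neq0$ in $\mathrm{Gr}^d(L)$ is affine, and its ring is generated by the ratios $\omega/\omega_L$. In the product of these loci, the closure of the diagonal is the spectrum of the image of the coordinate ring in the function field. $\square$

### 2.2. Two convex configurations

Fix a lattice $L_0$ and an integer $M\geq1$. A finite family $\mathcal F$ of nonzero proper submodules of $L_0$ is *$q$-independent* if the sum of any $q$ or fewer members is direct and is a direct summand of $L_0$.

For $\mathbf m\in\{0,\dots,M\}^{\mathcal F}$, put
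$$L_{\mathbf m}=L_0+\sum_{F\in\mathcal F}t^{-m_F}F .$$
Let $\Gamma^+$ be the set of classes of all $L_{\mathbf m}$. Let $\Gamma^\star\subset\Gamma^+$ consist of the classes of
$$L_{F,m}=L_0+t^{-m}F\qquad(F\in\mathcal F,\ 0\le m\le M).$$

**Lemma 2.2.** *Suppose that $\mathcal F$ is $2$-independent.*

1. *The set $\Gamma^\star$ is convex and spans a tree.*
2. *The set $(\Gamma^+)^\vee$ of dual lattice classes is convex, and $\mathcal M^d(\Gamma^+)\cong\mathcal M_d((\Gamma^+)^\vee)$.*

*Proof.* (1) By scaling and symmetry, it suffices to intersect $L_{F,m}$ with $t^cL_{F',m'}$ for $c\ge0$. Computing in a direct sum decomposition of $L_0$ adapted to $F$ and $F'$ gives
$$L_{F,m}\cap t^cL_{F',m'}=\begin{cases}t^cL_{F',\min(c,m')}&\text{if }F\neq F',\\ t^cL_{F,\min(c+m,m')}&\text{if }F=F'.\end{cases}$$
This proves convexity. The same decomposition shows that $L_{F,m}$ and $L_{F',m'}$ are not adjacent when $F\ne F'$ and $m,m'\geq1$. Thus $\Gamma^\star$ is a union of segments meeting only at $[L_0]$.

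(2) For $c\geq0$ we have $L_{\mathbf m}+t^cL_{\mathbf m'}=L_{\mathbf m''}$, where $m''_F=\max(m_F,m'_F-c)$. Duality turns sums into intersections and identifies $\mathrm{Gr}^d(L)$ with $\mathrm{Gr}_d(L^\vee)$. $\square$

## 3. Dilatations of affine space

Write $R[x]=R[x_1,\dots,x_r]$, with $r\ge1$. For an ideal $\mathfrak a\subset R[x]$ and an integer $M\geq1$, the *dilatation*
$$D(\mathfrak a,M)=R[x][t^{-M}\mathfrak a]\subset K[x]$$
is a flat $R$-algebra of finite type. Its generic fiber is affine space.

**Example 3.1.** Suppose that $f_1,\dots,f_c$ reduce to a regular sequence in $k[x]$. Then
$$D((f_1,\dots,f_c),1)=R[x,u_1,\dots,u_c]/(f_i-tu_i),$$
because the right side has no $t$-torsion. The special fiber is $V(f_1,\dots,f_c)_k\times\mathbb A^c$.

We now show that dilatations account for all stably parallel schemes.

**Proposition 3.2.** *Let $Y=\operatorname{Spec}B$ be stably parallel. There are a dilatation $D$, an integer $c$, and an $R$-morphism*
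$$Y\times\mathbb A^c\longrightarrow\operatorname{Spec}D$$
*which is an isomorphism on special fibers and is étale along the special fiber.*

*Proof.* Write $B=R[x]/\mathfrak b$. Since $B_K$ is smooth, the sequence
$$0\to\mathfrak b_K/\mathfrak b_K^2\to B_K^{\,r}\to\Omega_{B_K/K}\to0$$
is split exact, so $\mathfrak b_K/\mathfrak b_K^2$ is stably free. Adjoining a variable that maps to $0$ in $B$ adds a free summand to this module. We may therefore assume that it is free, with a basis represented by $g_1,\dots,g_c\in\mathfrak b$.

Let $f_1,\dots,f_s$ generate $\mathfrak b$. Using the splitting and clearing denominators, we find $h\geq0$ and vectors $\nu_1,\dots,\nu_c\in B^r$ such that
$$dg_i(\nu_j)=t^h\delta_{ij}\ \text{ in }B,\qquad t^hf_i\in(g_1,\dots,g_c)+\mathfrak b^2\ \text{ in }R[x].\tag{3.1}$$

Put $\mathfrak a=(g_1,\dots,g_c)+t^h\mathfrak b$ and $D=D(\mathfrak a,2h+1)$. Then $D$ is generated over $R[x]$ by
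$$G_j=g_j/t^{2h+1},\qquad \Phi_i=f_i/t^{h+1}.$$

Let $\bar x\in B^r$ be the image of $x$, and define $\psi:R[x]\to B[u_1,\dots,u_c]$ by
$$\psi(x)=\bar x+t^{h+1}\sum_ju_j\nu_j .$$
Expanding to first order gives
$$\psi(f_i)\equiv0\pmod{t^{h+1}},\qquad\psi(g_j)\equiv t^{2h+1}u_j\pmod{t^{2h+2}}.$$
As $B[u]$ has no $t$-torsion, $\psi$ extends to $D$, and $\psi(G_j)\equiv u_j\pmod t$.

Dividing the second relation in (3.1) by $t^{2h+1}$ gives
$$\Phi_i\in\sum_jR[x]\,G_j+t\sum_{p,p'}R[x]\,\Phi_p\Phi_{p'} .$$
Hence $D/tD$ is generated by the $x_i$ and the $G_j$. Also $\mathfrak b\subset tD$. We obtain a surjection $B_k[u]\to D/tD$ sending $\bar x$ to $x$ and $u_j$ to $G_j$. Its composite with $\psi\bmod t$ is the identity of $B_k[u]$. Thus $\psi$ is an isomorphism modulo $t$.

Both rings are flat over $R$, so $\psi$ is an isomorphism modulo every power of $t$. It therefore induces isomorphisms of completed local rings at all points of the special fiber. Being of finite type, it is étale at these points. $\square$

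## 4. Dilatations as charts of Mustafin degenerations

The main result of this section is the following.

**Proposition 4.1.** *Let $D=D(\mathfrak a,M)$ and let $d,q\ge2$. There are a lattice $L_0$, a $q$-independent family $\mathcal F$, and an open subscheme $U$ of an affine space over $\operatorname{Spec}D$ such that:*

1. *$U_k$ maps onto $\operatorname{Spec}D/tD$;*
2. *$U$ is $R$-isomorphic to an open subscheme of $\mathcal M^d(\Gamma^\star)$;*
3. *$U$ is $R$-isomorphic to an open subscheme of $\mathcal M^d(\Gamma^+)$.*

We first simplify the equations and then construct $\mathcal F$.

### 4.1. Quadratic equations

Take variables $z_1,\dots,z_{3r}$, and embed $R[x]$ in their polynomial ring by
$$x_i=z_i+z_{r+i}+z_{2r+i}.$$
Put
$$\Lambda=\{0,1,z_1,\dots,z_{3r}\},\qquad\Delta=\prod_{\lambda\ne\lambda'\in\Lambda}(\lambda-\lambda').$$
In the coordinates $x_1,\dots,x_r,z_{r+1},\dots,z_{3r}$, each factor of $\Delta$ either equals $\pm1$ or involves some $z_i$ with coefficient $\pm1$. So $\Delta$ does not vanish identically on any fiber of $\mathbb A^{3r}_R\to\mathbb A^r_R$.

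Choose generators of $\mathfrak a$, all of degree at most some $\ell\geq1$. List the nonconstant monomials of degree at most $\ell$ in $z_1,\dots,z_{3r}$ as $\pi_1,\dots,\pi_N$, in order of increasing degree, with $\pi_i=z_i$ for $i\le3r$. Introduce further variables $z_{3r+1},\dots,z_N$, and form the following polynomials.

* For each $i>3r$, write $\pi_i=\pi_{i'}\pi_{i''}$ with $i'\le3r$ and $i''<i$, and take $z_{i'}z_{i''}-z_i$.
* Write each chosen generator of $\mathfrak a$ as $\nu(\pi_1,\dots,\pi_N)$ with $\nu$ affine linear over $R$, and take $-\nu(z_1,\dots,z_N)$.

Each of these polynomials has the form
$$\lambda\mu-\nu,\qquad\lambda\in\Lambda,\quad \mu,\nu\text{ affine linear in }z_1,\dots,z_N.\tag{4.1}$$
Together they generate the ideal $(\mathfrak a,\ z_i-\pi_i: i>3r)$.

### 4.2. The family of submodules

Take free generators $e_1,\dots,e_d,\ a_1,\dots,a_N,\ b_1,\dots,b_N$. For an affine linear form $\mu=\alpha_0+\sum\alpha_iz_i$, put
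$$a(\mu)=\alpha_0e_1+\sum\alpha_ia_i,\qquad b(\mu)=\alpha_0e_2+\sum\alpha_ib_i.$$
Let $(v_{j,1},v_{j,2})$ run through the following pairs:
$$(e_1,a_i),\qquad(e_2,b_i),\qquad(e_1+e_2,\ a_i+b_i)\qquad(1\le i\le N),\tag{4.2}$$
$$\big(a(\lambda)+e_2,\ a(\nu)+b(\mu)\big)\qquad\text{for each polynomial (4.1)}.\tag{4.3}$$
Set $v_{j,i}=e_i$ for $3\le i\le d$.

Adjoin free generators $w_{j,i,p}$ for $1\le i\le d$ and $1\le p\le q$. Let $L_0$ be the free $R$-module on all the generators, and put
$$\tilde v_{j,i}=v_{j,i}+\sum_{p=1}^qw_{j,i,p},\qquad P_j=\sum_{i=1}^dR\,\tilde v_{j,i}.$$
The family $\mathcal F$ consists of the modules $P_j$ and the lines $Rw_{j,i,p}$.

**Lemma 4.2.** *The family $\mathcal F$ is $q$-independent.*

*Proof.* Consider a nontrivial linear relation modulo $t$ among the $\tilde v_{j,i}$ and the $w_{j,i,p}$. It must involve some $\tilde v_{j,i}$. It then involves each of $w_{j,i,1},\dots,w_{j,i,q}$, and hence at least $q+1$ members of $\mathcal F$. So the generators of any $q$ members are independent modulo $t$, and extend to a basis of $L_0$. $\square$

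Let $\operatorname{Spec}A$ be the chart $e_1\wedge\dots\wedge e_d\neq0$ of $\mathrm{Gr}^d(L_0)$. The universal quotient on it is a map $\phi:L_0\to A^d$ sending $e_1,\dots,e_d$ to the standard basis. The ring $A$ is the polynomial ring on the coordinates of the images of the other generators. Identify $z_i$ with the first coordinate $\phi(a_i)_1$.

Let $J\subset A$ be generated by the coordinates of all $\phi(w_{j,i,p})$ and by the determinants
$$\Theta_j=\det\big(\phi(\tilde v_{j,1}),\dots,\phi(\tilde v_{j,d})\big).$$

**Lemma 4.3.** *There are polynomial coordinates $A=R[x,\theta,\tau]$ in which $J=(\mathfrak a,\tau)$.*

*Proof.* Modulo the coordinates of the $\phi(w_{j,i,p})$, the element $\Theta_j$ is the determinant of the first two coordinates of $\phi(v_{j,1})$ and $\phi(v_{j,2})$. The determinants from (4.2) then generate the same ideal as
$$\phi(a_i)_2,\qquad\phi(b_i)_1,\qquad\phi(b_i)_2-z_i.\tag{4.4}$$
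Modulo these elements as well, the determinant from (4.3) is
$$\det\begin{pmatrix}\lambda&\nu\\1&\mu\end{pmatrix}=\lambda\mu-\nu.$$

Let $\tau$ consist of the coordinates of the $\phi(w_{j,i,p})$, the elements (4.4), and the $z_i-\pi_i$ for $i>3r$. Let $\theta$ consist of $z_{r+1},\dots,z_{3r}$ and the last $d-2$ coordinates of each $\phi(a_i)$ and $\phi(b_i)$. The change of variables to $(x,\theta,\tau)$ is triangular, and §4.1 gives $J=(\mathfrak a,\tau)$. $\square$

### 4.3. Proof of Proposition 4.1

Modulo $J$, the first two coordinates of $\phi(\tilde v_{j,1})$ agree with a vector
$$\xi_j\in\{(1,0)\}\cup\{(\lambda,1):\lambda\in\Lambda\},$$
which can be read off from (4.2) and (4.3). Let $\epsilon_j=e_2$ if $\xi_j=(1,0)$, and let $\epsilon_j=e_1$ otherwise. Put
$$\omega_j=\tilde v_{j,1}\wedge\epsilon_j\wedge\tilde v_{j,3}\wedge\dots\wedge\tilde v_{j,d},\qquad\delta_j=\det\phi(\omega_j).$$
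Then $\delta_j\equiv\pm1\pmod J$. Define
$$\delta=\Delta\prod_j\delta_j,\qquad C=A[\delta^{-1}][t^{-M}J],\qquad U=\operatorname{Spec}C.$$

**Proof of (1).** By Lemma 4.3,
$$A[t^{-M}J]=D[\theta,\ t^{-M}\tau]$$
is a polynomial ring over $D$. So $U$ is open in an affine space over $\operatorname{Spec}D$. On the special fiber of this affine space $J$ vanishes, and therefore $\delta=\pm\Delta$. By §4.1, $\Delta$ is not identically zero over any point of $\operatorname{Spec}D/tD$.

**Proof of (2).** We apply Lemma 2.1 to $\Gamma^\star$.

For $L_0$, choose $e_1\wedge\dots\wedge e_d$. The resulting ratios generate $A$.

For $L_0+t^{-m}Rw$, where $w=w_{j,i,p}$ and $1\le m\le M$, make the same choice. The ratios lie in $A+t^{-m}J$. Up to sign, they include all coordinates of $t^{-m}\phi(w)$.

For $L=L_0+t^{-m}P_j$ with $1\le m\le M$, choose $t^{-m(d-1)}\omega_j$. We have
$$\bigwedge\nolimits^dL=\sum_{i=0}^dt^{-mi}\,\bigwedge\nolimits^iP_j\wedge\bigwedge\nolimits^{d-i}L_0 .$$
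The terms with $i<d$ give ratios in $\delta_j^{-1}A$. The term with $i=d$ gives the $R$-multiples of $t^{-m}\Theta_j/\delta_j$.

After inverting $\delta$, these ratios generate exactly $C$. Thus $U$ is an open subscheme of $\mathcal M^d(\Gamma^\star)$.

**Proof of (3).** We first show that, for every $\mathbf m$, the $C$-submodule $C\phi(L_{\mathbf m})$ of $C_K^{\,d}$ is free of rank $d$.

Since $J\subset t^MC$, each vector $t^{-m}\phi(w_{j,i,p})$ with $m\le M$ lies in $C^d=C\phi(L_0)$. So the lines in $\mathcal F$ contribute nothing further.

Put $H_j=C\xi_j\oplus C^{d-2}$. Modulo $t^M$, the vectors $\phi(\tilde v_{j,i})$ with $i\ne2$ generate $H_j$. Also $\phi(\tilde v_{j,2})$ lies in $H_j$ modulo $t^M$, because $\Theta_j\in t^MC$ and $\xi_j$ has a coordinate equal to $1$. Hence
$$C\phi(P_j)+t^MC^d=H_j+t^MC^d,$$
and it follows that
$$C\phi(L_{\mathbf m})=C^d+\sum_jt^{-m_{P_j}}H_j .$$

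For each vector $\xi$ that appears among the $\xi_j$, let $m(\xi)$ be the largest $m_{P_j}$ with $\xi_j=\xi$. At least two vectors appear, by (4.2). Choose $\xi$ with $m(\xi)$ maximal, and then $\xi'\neq\xi$ with $m(\xi')$ maximal among the rest. Since $\Delta$ is a unit, $\xi$ and $\xi'$ form a basis of $C^2$. Therefore
$$C\phi(L_{\mathbf m})=t^{-m(\xi)}C\xi\ \oplus\ t^{-m(\xi')}C\xi'\ \oplus\ t^{-m(\xi)}C^{d-2},$$
which is free of rank $d$.

The surjections $L_{\mathbf m}\otimes_RC\to C\phi(L_{\mathbf m})$ define morphisms $U\to\mathrm{Gr}^d(L_{\mathbf m})$. Each extends the inclusion $U_K\subset\mathrm{Gr}^d(V)$. As $U_K$ is dense in the integral scheme $U$, they give a section over $U$ of the projection
$$\rho:\mathcal M^d(\Gamma^+)\to\mathcal M^d(\Gamma^\star).$$
Since $\rho$ is separated, this section is a closed immersion into $\rho^{-1}(U)$. Its image contains the generic point of that integral scheme, so it is an isomorphism. $\square$

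**Remark 4.4.** At the vertex $[L_0]$ of $\Gamma^\star$, the neighbors determine the subspaces $F/tF$ of $L_0/tL_0$. Any $q$ of these are linearly independent, and $q$ can be as large as we like. Every other vertex has either one neighbor, or two neighbors that determine complementary subspaces. So in the theorem of [HZ1], linear independence cannot be replaced by independence of any bounded number of neighbors.

## 5. Singularities of Mustafin degenerations

Combining the last two sections gives a statement slightly stronger than we need.

**Theorem 5.1.** *Let $Y$ be stably parallel and let $d\geq2$. There are a $2$-independent family $\mathcal F$, an integer $M$, and an open subscheme $W$ of an affine space over $Y$, with $W_k\to Y_k$ surjective, having the following property. For $\Gamma=\Gamma^\star$ and for $\Gamma=\Gamma^+$, there is an étale $R$-morphism $W\to\mathcal M^d(\Gamma)$ which is an open immersion on special fibers.*

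*Proof.* Take $D$ from Proposition 3.2 and $U$ from Proposition 4.1. The scheme
$$(Y\times\mathbb A^c)\times_{\operatorname{Spec}D}U$$
is open in an affine space over $Y$, and its special fiber maps onto $Y_k$. Its projection to $U$ is an isomorphism on special fibers and is étale along the special fiber. Let $W$ be the étale locus of this projection. $\square$

***Proof of Theorem 1.1.*** Theorem 5.1 and Lemma 2.2 show that (d) implies (b) and (c). Each of these implies (a).

Assume (a), with smooth morphisms $W\to Y$ and $W\to\mathcal M$. Projection to one factor maps $\mathcal M$ to a Grassmannian $G$ over $R$, and is an isomorphism on generic fibers. Shrink $Y$ and $W$ around the marked points so that both are affine and the following modules on $W$ are free: $\Omega_{W/Y}$, $\Omega_{W/\mathcal M}$, and the pullback of $\Omega_{G/R}$.

Then $W$ is flat over $R$ and $W_K$ is smooth. The module $\Omega_{W_K/K}$ is an extension of free modules on an affine scheme, so it is free.

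A smooth morphism has sections étale locally over its image [EGA, 17.16.3]. So there are an affine étale neighborhood $Y'$ of $y$ and a $Y$-morphism $\sigma:Y'\to W$. By smooth descent, the open image of $W$ in $Y$ is flat over $R$ with smooth generic fiber. The same then holds for $Y'$.

Pulling back the cotangent sequence of $W_K\to Y_K$ along $\sigma$ gives a split exact sequence
$$0\to\Omega_{Y'_K/K}\to\sigma^*\Omega_{W_K/K}\to\sigma^*\Omega_{W_K/Y_K}\to0 .$$
Its last two terms are free. Hence $Y'$ is stably parallel, which proves (d). $\square$

We finish with concrete consequences of both directions.

**Corollary 5.2.** *Fix $d\geq2$. Each of the following appears on some $\mathcal M_d(\Gamma)$ with $\Gamma$ convex, and on some $\mathcal M^d(\Gamma)$ with $\Gamma$ a convex tree.*

1. *Any germ of a flat local complete intersection over $R$ with smooth generic fiber.*
2. *A component of the special fiber of any prescribed multiplicity.*
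3. *Any singularity of an integral $k$-variety, up to a smooth factor, on a reduced irreducible component of the special fiber.*
4. *An embedded component of the special fiber. In this case the total space is not normal.*
5. *A point where the total space is normal and the special fiber is reduced, but neither is Cohen–Macaulay.*

*Proof.* (1) Locally the conormal module in affine space is free, so the cotangent module of the generic fiber is stably free.

(2) Apply Theorem 5.1 to $R[x,u]/(x^e-tu)$.

(3) Every integral affine variety is an irreducible component of a complete intersection in affine space. Lift its equations to $R$, and apply Theorem 5.1 to Example 3.1.

(4) Let $\mathfrak a=(x_1^4,x_1^3x_2,x_1x_2^3,x_2^4)$ and $D=D(\mathfrak a,1)$. Comparing terms of degree four shows that $s=x_1^2x_2^2$ does not lie in $tD$. On the other hand,
$$(x_1,x_2)s\subset\mathfrak a,\qquad \mathfrak as\subset(x_1,x_2)^8=\mathfrak a^2.$$
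So the class of $s$ in $D/tD$ is killed by the maximal ideal generated by $t$, $x_1$, $x_2$ and $t^{-1}\mathfrak a$. Since $D/tD$ has pure dimension two, this ideal is an embedded prime. Now apply Theorem 5.1. A Cartier divisor on a normal scheme has no embedded components, which gives the last assertion.

(5) Let $E$ be an elliptic curve over $R$. One can take $v^2+v=u^3$ if $\operatorname{char}k\neq3$, and $v^2=u^3-u$ otherwise. On $X=E\times_RE$, consider the ample divisor $H=0\times E+E\times0$ and its section ring
$$S=\bigoplus_{n\ge0}H^0(X,\mathcal O(nH)).$$
This ring is flat over $R$, and its formation commutes with base change. The ring $S_k$ is a normal domain of dimension three. It has depth two at its vertex, because $H^1(X_k,\mathcal O)\neq0$.

Let $f\in S_1$ define $H$, and put $B=S/(f-t)$. As $f$ is a nonzerodivisor on $S_k$, the ring $B$ is flat over $R$. Its generic fiber is $X_K\setminus H_K$, which is smooth with trivial cotangent bundle. So $\operatorname{Spec}B$ is stably parallel.

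The ring $B_k=S_k/(f)$ has no embedded primes, since $S_k$ is normal. It is generically reduced, since $H_k$ is reduced. Thus $B_k$ is reduced, and as $B$ is flat with smooth generic fiber, $B$ is normal. At the vertex, $B_k$ has dimension two and depth one. Theorem 5.1 now gives the assertion. $\square$

**Corollary 5.3.** *Let $\mathcal M$ be any Mustafin degeneration of a Grassmannian. If $\mathcal M_k$ is normal and Cohen–Macaulay at a point, then it is Gorenstein there.*

*Proof.* Let $O$ be the local ring of $\mathcal M$ at the point. It is normal and Cohen–Macaulay, and $t$ is a prime element of it. Hence localization induces an isomorphism $\operatorname{Cl}(O)\cong\operatorname{Cl}(O[1/t])$.

After inverting $t$, the canonical module of $O$ agrees with the pullback of $\det\Omega_{G/R}$, where $G$ is any one of the Grassmannian factors. This pullback is free over the local ring $O$. So the canonical class of $O$ is trivial, and both $O$ and $O/tO$ are Gorenstein. $\square$

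For example, the cone over a twisted cubic is smoothable, but its singularity never appears on the special fiber of a Mustafin degeneration of a Grassmannian. By Corollary 5.2(3), it does appear on a component of one.

## References

[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.

[CHSW] D. Cartwright, M. Häbich, B. Sturmfels, A. Werner, *Mustafin varieties*, Selecta Math. 17 (2011), 757–793.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, quatrième partie*, Publ. Math. IHÉS 32 (1967).

[Elk] R. Elkik, *Solutions d'équations à coefficients dans un anneau hensélien*, Ann. Sci. École Norm. Sup. (4) 6 (1973), 553–603.

[Gör] U. Görtz, *On the flatness of models of certain Shimura varieties of PEL-type*, Math. Ann. 321 (2001), 689–727.

[Häb] M. Häbich, *Mustafin degenerations*, Beitr. Algebra Geom. 55 (2014); arXiv:1203.1733.

[HO] D. Helm, B. Osserman, *Flatness of the linked Grassmannian*, Proc. Amer. Math. Soc. 136 (2008), 3383–3390.

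[HZ1] X. He, N. Zhang, *Degenerations of Grassmannians via lattice configurations*, arXiv:1910.08163.

[HZ2] X. He, N. Zhang, *Degenerations of Grassmannians via lattice configurations II*, arXiv:2305.00158.

[Laf] L. Lafforgue, *Chirurgie des grassmanniennes*, CRM Monograph Series 19, Amer. Math. Soc., 2003.

[Mn] N. E. Mnëv, *The universality theorems on the classification problem of configuration varieties and convex polytopes varieties*, Lecture Notes in Math. 1346, Springer, 1988, 527–543.

[Mus] G. A. Mustafin, *Nonarchimedean uniformization*, Math. USSR-Sb. 34 (1978), 187–214.

[Vak] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006), 569–590.
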